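\documentclass[10pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,slashed}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\MM}{\mathbb M}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Hc}{\mathcal H}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fD}{\mathfrak D}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\epsilon}
\newcommand{\ph}{\varphi}
\newcommand{\lb}{\bar\ell}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}

\begin{document}
\title[Renormalizability from causality]{Local S-matrices beyond perturbation theory:\\ Renormalizability from causality}
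\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study families of localized unitaries which permit no superluminal signals and are twice differentiable in a coupling constant. For free fields of arbitrary mass and spin in four dimensions we prove that their generator consists, up to terms of degree at most two, of local cubic and quartic couplings of scalar fields and Yukawa couplings. In every dimension $d\ge3$, the S-matrices of Fermi self-interactions are not twice differentiable in any ground or KMS state on the dynamical algebra of the free Dirac Lagrangian.
\end{abstract}
\maketitle

\section{Introduction}
Buchholz and Fredenhagen \cite{BF20} associate to a classical Lagrangian $L$ a net of C*-algebras. Its generators $S(F)$ are labeled by local functionals and play the role of scattering operators for the perturbed Lagrangians $L+F$. Brunetti, D\"utsch, Fredenhagen and Rejzner \cite{BDFR22} carried the construction over to Fermi fields. It rests on two relations:
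\begin{itemize}
\item (Causal factorization) $S(F_1+F_2+F_3)=S(F_1+F_2)S(F_2)^{-1}S(F_2+F_3)$ if $\supp F_1$ does not meet the past of $\supp F_3$,
\item (Dynamics) $S(F)=S(F^h+\delta_hL)$ for compactly supported shifts $h$ of the field.
\end{itemize}
These relations can be solved by formal power series for every polynomial interaction \cite{EG73,BF20,BDFR22}, and the abstract construction makes no use of renormalizability either. This matters for Fermi fields, because none of their self-interactions is renormalizable in dimension $d\ge3$. As pointed out in \cite{BDFR22}, the no go theorem of Powers \cite{Pow67} does not apply, since interacting time zero fields are not used.

The central open problem of the approach is the existence of physically acceptable states, see \cite[Sect.~10.5]{Rej26}. One would first look for a representation in which the free field has its vacuum and perturbation theory is an asymptotic expansion. In this form the problem goes back to Bogoliubov \cite{BS59}: which interactions are the first order term of an exactly unitary and exactly causal S-matrix?

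We prove that in four dimensions only renormalizable interactions can occur. Our hypotheses are much weaker than the relations above (Section \ref{sec:causal}). We consider a single family of unitaries
\[
S_\la=1+i\la V+O(\la^2)\ ,
\]
localized in a bounded region, through which no signal passes faster than light. We do not assume that $V$ is a polynomial or the integral of a density, and we assume neither covariance nor a field equation. The Hilbert space may contain further degrees of freedom. For free fields of any mass and spin the conclusion is that, on Fock space,
\begin{equation}\label{eq:main}
V=V_{\le2}+\int\Bigl(g_{abc}:\!\phi_a\phi_b\phi_c\!:+\,g_{abce}:\!\phi_a\phi_b\phi_c\phi_e\!:+\sum_\pm g^\pm_{aij}:\!\phi_a\,\overline\psi_i(1\pm\gamma_5)\psi_j\!:\Bigr)d^4x\ .
\end{equation}
Here $V_{\le2}$ has degree at most two, the $\phi_a$ are the scalar fields, the $\psi_i$ are the Majorana fields, and the coefficients are compactly supported distributions (Theorem \ref{thm:four}). In particular, no particle of spin one or higher enters a term of degree three or more.

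The proof has two ingredients. Causality at first order shows that any two legs of a vertex of $V$ carry bounded angular momentum; let $J$ be the optimal bound (Section \ref{sec:vertices}). Exact unitarity gives a dispersion relation, which bounds the absorption of a fast particle by the second order remainder (Section \ref{sec:sum}). For a nonzero vertex with $n$ legs in dimension $d\ge3$ they combine to
\begin{equation}\label{eq:count}
4J+(n-2)(d-2)<6
\end{equation}
(Section \ref{sec:count}). In four dimensions this inequality can be solved completely (Section \ref{sec:four}). We then return to the algebra of \cite{BDFR22} and obtain an obstruction in the same dimensions as Powers, without time zero fields (Section \ref{sec:Fermi}).

Several of the ideas we use are known. That localized operations may transmit superluminal signals was stressed by Sorkin \cite{Sor93}, see also \cite{MV23}. Special classes of causal operations on scalar fields are characterized in \cite{Jub22,MSN26}, and causal factorization is known to exclude signalling \cite{BFR21,SPCB25}. Forward dispersion relations go back to \cite{GGT54}. Their use for positivity bounds is familiar from \cite{AADNR06}, the contour of Section \ref{sec:sum} from \cite{BERRR21}, and their application to background couplings from \cite{KS11,LPR13}. The complex deformation of two momenta resembles that of \cite{BCFW05}. The closest predecessors of \eqref{eq:main} are the derivations of renormalizable Lagrangians from tree unitarity \cite{LS73,CLT74}. There a Lagrangian and a bound on the high energy growth of tree amplitudes are postulated, whereas here locality and the growth bound are both consequences.

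\section{Causal unitaries}\label{sec:causal}
Let $\MM$ be Minkowski space of dimension $d\ge3$ and signature $(+,-,\dots,-)$. We write $|\cdot|$ for Euclidean norms, $\hat f(p)=\int e^{ipx}f(x)dx$, and $C,c$ for positive constants which may change from line to line.

We consider finitely many species of free fields. A species has a mass $m\ge0$ and a finite dimensional representation $E$ of the spin group with an invariant conjugation. The representation is tensorial for Bose fields and spinorial for Fermi fields. The field $\ph(f)$ is linear in $f\in C_0^\infty(\MM,E)$, satisfies $\ph(\bar f)\subset\ph(f)^*$, and solves the Klein--Gordon equation. All commutators are graded. The commutator of two fields is a multiple of $1$, and it vanishes at spacelike distance and between different species.

Let $H^\pm$ be the two real mass shells, with the invariant measure $d\mu$. The point $p=0$ is always removed from real and complex mass shells. The complex mass shell is then a connected complex manifold, and nonempty open subsets of $H^\pm$ are sets of uniqueness for holomorphic functions on it. In the vacuum $\Omega$,
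\[
\|\ph(f)\Omega\|^2=\int_{H^+}|\hat f(p)|_p^2\,d\mu(p)\ ,
\]
where $|\cdot|_p^2$ is a positive semidefinite hermitian form on $E$, polynomial in $p$, with $|\Lambda\eps|_{\Lambda p}=|\eps|_p$. We put $|\eps|_{-p}\doteq|\bar\eps|_p$ and $\|f\|^2\doteq\int_{H^+\cup H^-}|\hat f(p)|_p^2\,d\mu$. The quotient of $E$ by the null space of $|\cdot|_p$ is the \emph{spin space} at $p$.

The fields act on a graded Hilbert space $\Hc$ with an even unit vector $\Omega$ inducing the Fock vacuum. We do not require that $\Omega$ is cyclic. The Bose fields act in a multiple of their Fock representation, with number operator $N$ ($N=0$ if there are none). With $\|\xi\|_N\doteq\|(1+N)^{1/2}\xi\|$ we have
\begin{equation}\label{eq:N}
\|\ph(f)\xi\|\le2\|f\|\,\|\xi\|_N\ .
\end{equation}
Let $\Hc_0$ be the span of the vectors $\ph(f_1)\cdots\ph(f_k)\Omega$, $k\ge0$.

We choose units such that the region of interaction lies in $K\doteq\{|x^0|+|\mathbf x|\le1\}$. A test function is \emph{outgoing} if it is supported in $x^0>1$, and \emph{incoming} if it is supported in $x^0<-1$.

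\begin{definition}
An even unitary $S$ on $\Hc$ is causal if it has the following properties.
\begin{itemize}
\item (Localization) $S$ commutes with the fields in the spacelike complement of $K$.
\item (No signalling) $[S^*\ph(f)S,\ph(f')]=0$ if $f$ is outgoing, $f'$ is incoming, and their supports are spacelike separated.
\end{itemize}
\end{definition}
Here Bose fields are to be replaced by their Weyl operators. If $S\Hc_0$ lies in the domain of $N^{1/2}$, differentiation gives the same relations for the fields themselves, as sesquilinear forms on $\Hc_0$. Only this version will be used.

For a local functional $F$ and a real smooth function $\chi$, let $\chi F$ be obtained by multiplying the density of $F$ by $\chi$.

\begin{lemma}\label{lem:factor}
Let the density of $F$ be supported in $K$. Suppose that even unitaries $S(\chi F)$ satisfy Causal factorization and commute with the fields spacelike to $\supp\chi F$. Then $S(F)$ is causal.
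\end{lemma}
\begin{proof}
Let $f,f'$ be as in No signalling, and choose spacelike separated compact neighborhoods $O,O'$ of their supports. Let $\chi_3$ be supported in the past of $O$ and equal to $1$ near the past of $\supp f$. Let $\chi_1$ be supported in the future of $O'$ and equal to $1$ near the future of $\supp f'$. Put $\chi_2=1-\chi_1-\chi_3$ and $F_i=\chi_iF$. Causal factorization applies, and its first two factors commute with $\ph(f)$. The third factor $S'=S(F_2+F_3)$ commutes with $\ph(f')$. Hence $[S(F)^*\ph(f)S(F),\ph(f')]=S'^*[\ph(f),\ph(f')]S'=0$.
\end{proof}

\begin{definition}\label{def:gen}
Let $\rho$ be a function on $(0,\la_0]$, $\la_0\le1$, with $1\le\rho(\la)\le\la^{-1/2}$. A family $(S_\la)_{|\la|\le\la_0}$ of causal unitaries has generator $V:\Hc_0\to\mathrm{dom}\,N^{1/2}$ and remainder $\rho$ if
\begin{equation}\label{eq:gen}
\|(S_\la-1-i\la V)\xi\|_N\le C_\xi\,\la^2\rho(|\la|)\ ,\qquad \xi\in\Hc_0\ ,\ \la\neq0\ .
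\end{equation}
The family is regular if one can take $\rho(\la)=o(\log\la^{-1})$.
\end{definition}
A family with $S_0=1$ which is twice differentiable at $0$ on $\Hc_0$, in the norm $\|\cdot\|_N$, is regular with $\rho=1$. Until the end of Section \ref{sec:four} we fix a family as in Definition \ref{def:gen}, and we abbreviate $\rho(|\la|)$ by $\rho$.

By unitarity, $V$ is symmetric. By the Banach--Steinhaus theorem, $V\ph(f_1)\cdots\ph(f_k)\Omega$ is jointly continuous in the $f_i$. For the same reason, if the $f_i$ are supported in a fixed compact set, there is an $l$ such that
\begin{equation}\label{eq:BS}
\|(S_\la-1-i\la V)\ph(f_1)\cdots\ph(f_k)\Omega\|\le C\la^2\rho\prod_i\|f_i\|_{C^l}\ .
\end{equation}

\section{Vertices and their spin}\label{sec:vertices}
Fix $n\ge2$ and a species for each of $n$ legs. The distribution
\begin{equation}\label{eq:Gamma}
\Gamma(f_1,\dots,f_n)\doteq\langle\Omega,[\ph(f_1),[\dots,[\ph(f_n),V]\dots]]\Omega\rangle
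\end{equation}
is graded symmetric. Fields to the left of $V$ are understood to act on the left vector. We define $\Gamma_\la$ in the same way with $S_\la$ in place of $V$. The derivative of No signalling at $\la=0$ is $[\ph(f'),[\ph(f),V]]=0$. Hence, for any two legs $a,b$,
\begin{equation}\label{eq:supp}
x_a-x_b\text{ lies in the closed forward cone on }\supp\Gamma\cap\{x_a^0>1,\ x_b^0<-1\}\ .
\end{equation}

Localization allows us to insert plane waves. Let $\Delta$ be the retarded minus the advanced propagator of $\Box+m^2$, and let $Q=\{|x^0|\le1,|\mathbf x|\le5\}$. Suppose that $\Delta f$ vanishes on $Q$. Modulo the range of $\Box+m^2$, $f$ equals $(\Box+m^2)\chi\Delta f$, where $\chi(x^0)$ rises from $0$ to $1$ within $(-1,1)$. This function is supported spacelike to $K$. Therefore $[\ph(f),S_\la]$ depends only on $\Delta f|_Q$.

Let $\chi^\out(x^0)$ and $\chi^\inn(x^0)$ rise from $0$ to $1$ within $(1,2)$ and $(-2,-1)$, respectively. Let $\theta(\mathbf x)$ be a real test function equal to $1$ for $|\mathbf x|\le10$. For a smooth solution $u$, both functions $f=\theta\,(\Box+m^2)(\chi^{\out/\inn}u)$ satisfy $\Delta f=u$ on $Q$. For $u=\eps e^{-ipx}$, with $p$ on the complex mass shell, they are
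\begin{equation}\label{eq:wave}
f_{p,\eps}=\theta\,(\chi''-2ip^0\chi')\,\eps\, e^{-ipx}\ ,\qquad\chi=\chi^\out\text{ or }\chi^\inn\ .
\end{equation}
The \emph{vertex}
\[
M(p_1,\eps_1;\dots;p_n,\eps_n)\doteq\Gamma(f_{p_1,\eps_1},\dots,f_{p_n,\eps_n})
\]
does not depend on the choices between in and out. It is holomorphic, and
\begin{equation}\label{eq:PW}
|M(p_1,\eps_1;\dots;p_n,\eps_n)|\le C\prod_i(1+|p_i|)^Ce^{C|\mathrm{Im}\,p_i|}|\eps_i|\ .
\end{equation}
We define $M_\la$ from $\Gamma_\la$ in the same way. By Wick's theorem, the vertices are the kernels of the terms of degree $n$ in the normal ordered expansion of $S_\la$ as a form on $\Hc_0$, and hence of $V$. We say that a form has degree at most two if its vertices with $n\ge3$ vanish. The vertex of $\int g:\!\phi_1\cdots\phi_n\!:$ is a constant multiple of $\hat g(-p_1-\dots-p_n)$.

For fixed $(p_1,\eps_1)$ and $p_2,\dots,p_n\in H^-$, let $|M|_*$ be the norm of $M$ as a linear form in $\eps_2\otimes\dots\otimes\eps_n$, dual to the Hilbert tensor product of the seminorms $|\cdot|_{p_i}$.

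\begin{lemma}\label{lem:Bessel}
With a constant depending only on $n$ and $d$,
\[
\int|M_\la|_*^2\,d\mu(p_2)\cdots d\mu(p_n)\le C\,\|[\ph(f_{p_1,\eps_1}),S_\la]\Omega\|^2\ .
\]
\end{lemma}
\begin{proof}
Since $S_\la$ is bounded, $\Gamma_\la$ extends continuously to Schwartz functions, and it still depends only on the $\Delta f_i|_Q$. Let $f_1=f_{p_1,\eps_1}$, and let $\hat f_2,\dots,\hat f_n$ be smooth with compact support in $p^0<0$. For $i\ge2$ we have $\ph(f_i)\Omega=0$, so
\begin{equation}\label{eq:proj}
\Gamma_\la(f_2,\dots,f_n,f_1)=\bigl\langle\ph(\bar f_n)\cdots\ph(\bar f_2)\Omega,\ [\ph(f_1),S_\la]\Omega\bigr\rangle\ .
\end{equation}
Moreover $\Delta f_i$ is a fixed multiple of $\int_{H^-}\hat f_i(p)e^{-ipx}d\mu$. The left hand side is thus a fixed multiple of the integral of $M_\la$ against $\hat f_2\otimes\dots\otimes\hat f_n$. For a finite sum of such products, the norm of the left vector in \eqref{eq:proj} is at most $\sqrt{(n-1)!}$ times the $L^2$ norm of the sum. The claim follows by duality.
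\end{proof}
The null spaces of $|\cdot|_p$ form a smooth bundle over $H^-$. So the lemma, continuity and analyticity in the other legs show that $M_\la$ and $M$ vanish whenever $p_i\in H^-$ and $|\eps_i|_{p_i}=0$ for some $i$. They are therefore forms on the spin spaces.

A \emph{frame} is a pair of future directed null vectors with $\ell\cdot\lb=1$. For $k$ orthogonal to both we put
\[
p(z,k)\doteq z\ell+\frac{m^2-k^2}{2z}\,\lb+k\ .
\]
Let $B(z)$ be the boost $\ell\mapsto z\ell$, $\lb\mapsto z^{-1}\lb$, so that $B(z)p(t,k)=p(tz,k)$. On $E$ it is diagonalizable with eigenvalues $z^\nu$, where $\nu\in\ZZ$ for Bose fields and $\nu\in\ZZ+\frac12$ for Fermi fields.

\begin{lemma}\label{lem:Laurent}
Fix two legs $a\ne b$, a frame, complex parameters $y,k_a,k_b$, and the arguments of the other legs. For $|z|>|y|$ there is a convergent expansion
\begin{equation}\label{eq:Laurent}
M\bigl(p(z,k_a),B(z)\eps_a;\ p(y-z,k_b),B(z)\eps_b;\ \dots\bigr)=\sum_{j\le j_0}c_jz^j\ ,
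\end{equation}
with $j_0$ independent of the frame and of all parameters. The exponents lie in $\ZZ$ if the two legs have the same statistics, and in $\ZZ+\frac12$ otherwise. The $c_j$ are holomorphic in the parameters.
\end{lemma}
\begin{proof}
Only the bound on the exponents needs proof. Choose $f_{p_a,\eps_a}$ outgoing and $f_{p_b,\eps_b}$ incoming. For $|z|\ge|y|+1$ the test function is $e^{-iz\ell\cdot(x_a-x_b)}$ times an amplitude with fixed compact support. All derivatives of the amplitude are bounded by multiples of one fixed power of $|z|$. By \eqref{eq:supp} we may insert a factor $\zeta(|z|\,\ell\cdot(x_a-x_b))$, where $\zeta$ is smooth, $\zeta=1$ on $[-1,\infty)$ and $\zeta=0$ on $(-\infty,-2]$. For $\mathrm{Im}\,z\le0$ the exponential is at most $e^2$ in modulus on the support of this factor. This gives a polynomial bound whose degree depends only on the species and on the order of $\Gamma$ on a fixed compact set. Exchanging in and out gives the same bound for $\mathrm{Im}\,z\ge0$.
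\end{proof}

\begin{definition}
For $M\ne0$ let $J_{ab}$ be the largest $j$ such that $c_j\neq0$ for some frame and some parameters. The spin of the vertex is $J\doteq\max_{a\neq b}J_{ab}$.
\end{definition}

Let $X$ be an element of the complexified Lorentz algebra which is conjugate to the generator of $\tau\mapsto B(e^\tau)$, and suppose that $X(p_a+p_b)=0$. Applying $e^{\tau X}$ to $p_a,\eps_a,p_b,\eps_b$, with the other legs fixed, will be called a \emph{pair rotation}. Ordinary rotations in a plane in the rest frame of the pair are of this form, with imaginary $\tau$.

\begin{lemma}\label{lem:spin}
Let $M\neq0$. Along every pair rotation, $M$ is a linear combination of the functions $e^{j\tau}$ with $|j|\le J_{ab}$, $j\in J_{ab}+\ZZ$. In particular $J_{ab}\ge0$.
\end{lemma}
\begin{proof}
First let $e^{\tau X}=B(z)$, $z=e^\tau$, for a real frame. Then
\[
p_a=\alpha\ell+\alpha'\lb+k_a\ ,\qquad p_b=-\alpha\ell-\alpha'\lb+k_b\ ,
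\]
and $M$ is holomorphic in $z^{1/2}\in\CC\setminus\{0\}$. If $\alpha\ne0$, it has the form \eqref{eq:Laurent} with $y=0$ in the variable $\alpha z$, so it is $O(|z|^{J_{ab}})$ at infinity. If $\alpha'\neq0$, exchanging $\ell$ and $\lb$ shows that it is $O(|z|^{-J_{ab}})$ at zero. This proves the claim for $\alpha\alpha'\ne0$, and the other configurations are limits of these.

The claim says that $\prod_{|j|\le J_{ab}}(\partial_\tau-j)M=0$. If $X,p_a,p_b$ are transformed by $\Lambda$ in the complex spin group, this identity is holomorphic in $\Lambda$. It holds for real $\Lambda$, hence for all.

Finally, a pair rotation exists whenever $(p_a+p_b)^2\ne0$. So $J_{ab}<0$ would imply $M=0$.
\end{proof}

\section{A sum rule}\label{sec:sum}
So far only the first order in $\la$ has been used. Exact unitarity enters through the following bound on the absorption of fast particles.

\begin{proposition}\label{prop:sum}
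Fix a species, a frame, a real $k$, and $\eps\in E$ with $B(z)\eps=z^\nu\eps$. Let $f_z$ be the incoming version of $f_{p(z,k),\eps}$. Then
\begin{equation}\label{eq:sum}
\int_1^\infty z^{2\nu}\,\|[\ph(f_z),S_\la]\Omega\|^2\,\frac{dz}{z^3}\le C\la^2\rho\ .
\end{equation}
\end{proposition}
\begin{proof}
\emph{Normalization.} For real $|z|\ge1$ put $p=p(z,k)$ and $e_z=|z|^{\nu-1/2}f_z$. For $p'=\alpha\ell+\alpha'\lb+k'$ on either real shell we have
\[
|B(|z|^{-1})p'|\le C(1+|p'-p|)^2\ .
\]
Only the component $\alpha'|z|$ needs comment. If $|\alpha|\ge|z|/2$, its modulus is at most $m^2-k'^2$. Otherwise $|z|\le C|p'-p|$, while $|\alpha'|\le C(1+|p'-p|)$. It follows that $|z|^\nu|\eps|_{p'}=|\eps|_{B(|z|^{-1})p'}$ is bounded by a polynomial in $|p'-p|$. By \eqref{eq:wave},
\[
|\hat e_z(p')|_{p'}^2\le C_l\,|z|\,(1+|p'-p|)^{-l}\qquad\text{for all }l\ .
\]
Since $d\mu=d\mathbf p'/2|p'^0|$, we obtain $\|e_z\|\le C$. The shell which does not contain $p$ contributes $O(|z|^{-\infty})$. Put $(e_z^+,e_z^-)=(e_z,\bar e_z)$ for $z>0$ and $(e_z^+,e_z^-)=(\bar e_z,e_z)$ for $z<0$. Then
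\begin{equation}\label{eq:norms}
\|e_z^\pm\|\le C\ ,\qquad\|\ph(e_z^-)\Omega\|=O(|z|^{-\infty})\ .
\end{equation}

\emph{The forward amplitude.} Let $\sigma=1$ for a Bose field and $\sigma=-1$ for a Fermi field. Put $\xi_\la(f)=[S_\la,\ph(f)]\Omega$ and
\[
R_\la(f,f')\doteq\langle\xi_\la(\bar f),S_\la\ph(f')\Omega\rangle-\sigma\langle S_\la\ph(\bar f')\Omega,\xi_\la(f)\rangle\ .
\]
This is the vacuum expectation value of $[\ph(f)-S_\la^*\ph(f)S_\la,\ph(f')]$. By \eqref{eq:N}, $|R_\la(f,f')|\le C\|f\|\|f'\|$. Hence
\[
A_\la(z)\doteq z^{2\nu-1}R_\la\bigl(\overline{f_{\bar z}},f_z\bigr)
\]
is holomorphic for $z\ne0$ and bounded for real $|z|\ge1$.

In the first argument of $R_\la$ we may pass to the outgoing version of the test function. By No signalling, $R_\la$ then has the support property \eqref{eq:supp}. The phase of the test function is $e^{iz\ell\cdot(x-x')}$, so the argument of Lemma \ref{lem:Laurent} bounds $A_\la$ polynomially on $\{\mathrm{Im}\,z\ge0,|z|\ge1\}$. By the Phragm\'en--Lindel\"of principle it is bounded there. Cauchy's theorem for $z^{-2}(A_\la+A_{-\la})$ gives
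\begin{equation}\label{eq:arc}
\Bigl|\int_{\RR\setminus[-1,1]}(A_\la+A_{-\la})(z)\,\frac{dz}{z^2}\Bigr|\le\pi\sup_{|z|=1}|A_\la(z)+A_{-\la}(z)|\le C\la^2\rho\ .
\end{equation}
For the last step, note that the test functions with $|z|=1$ form a bounded set. By \eqref{eq:N}--\eqref{eq:BS}, uniformly on this set, $\xi_\la(f)=i\la[V,\ph(f)]\Omega+O(\la^2\rho)$ and $S_\la\ph(f)\Omega=\ph(f)\Omega+O(\la)$. The terms linear in $\la$ cancel.

\emph{Positivity.} The commutator $[\ph(\bar f),\ph(f)]$ is a number, so it has the same expectation value in $\Omega$ and $S_\la\Omega$:
\[
\|S_\la\ph(f)\Omega\|^2-\sigma\|S_\la\ph(\bar f)\Omega\|^2=\|\ph(f)S_\la\Omega\|^2-\sigma\|\ph(\bar f)S_\la\Omega\|^2\ .
\]
This yields $2\,\mathrm{Re}\,R_\la(\bar f,f)=\|\xi_\la(f)\|^2-\sigma\|\xi_\la(\bar f)\|^2$. Since $(-1)^{2\nu}=\sigma$, we get for both signs of $z$
\begin{equation}\label{eq:optical}
2\,\mathrm{Re}\,A_\la(z)=\|\xi_\la(e_z^+)\|^2-\sigma\|\xi_\la(e_z^-)\|^2\ .
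\end{equation}
For a Fermi field, \eqref{eq:arc} and \eqref{eq:optical} prove \eqref{eq:sum}.

For a Bose field it remains to show that $\|\xi_\la(e_z^-)\|^2\le C\la^2\rho$, uniformly in $z$. With $v=\ph(e_z^-)\Omega$ we have
\[
\xi_\la(e_z^-)=(S_\la-1)v-\ph(e_z^-)(S_\la-1)\Omega\ .
\]
The second term is $O(\la)$ by \eqref{eq:N}, \eqref{eq:gen} and \eqref{eq:norms}. For the first, unitarity and \eqref{eq:BS} give
\[
\sum_\pm\|(S_{\pm\la}-1)v\|^2=2\,\mathrm{Re}\langle v,(2-S_\la-S_{-\la})v\rangle\le C\la^2\rho\,|z|^C\|v\|\ ,
\]
and $|z|^C\|v\|$ is bounded by \eqref{eq:norms}.
\end{proof}

\section{Nonperturbative power counting}\label{sec:count}
\begin{theorem}\label{thm:count}
Let $d\ge3$, and let $(S_\la)$ be a family of causal unitaries with generator $V$ and remainder $\rho$. Let $M\neq0$ be a vertex of $V$ with $n\ge2$ legs and spin $J$, and put
\[
\kappa\doteq2J-2+\tfrac12(n-2)(d-2)\ .
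\]
If $\kappa=1$, then $\rho(\la)\ge c\log\la^{-1}$ for small $\la>0$. If $\kappa>1$, then $\rho(\la)\ge c\la^{-\delta}$ for small $\la>0$, with some $\delta>0$. In particular, every nonzero vertex of the generator of a regular family satisfies \eqref{eq:count}.
\end{theorem}
\begin{proof}
Number the legs such that $J=J_{12}$, and choose a frame in which $c_J$ is not identically zero. By multilinearity and analyticity, $c_J\ne0$ at a point where $\eps_1$ is an eigenvector of $B(z)$, the parameters $y,k_1,k_2$ are real, and $p_i\in H^-$ with $p_i\cdot\ell<0$ for $i\ge3$. Choose compact real neighborhoods $W$ of $(y,k_2)$ and $W_i$ of $p_i$ on which this remains true. From now on the first leg is $(p(z,k_1),B(z)\eps_1)$ with large $z>0$.

For $2\le j\le n$ let $U_j$ be the set of $(p_2,\dots,p_n)$ on the lower shells with
\[
|p(z,k_1)+p_2+\dots+p_n|\le C_0\ ,\qquad |p_i\cdot\lb|\ge8^{-j}z\quad(2\le i\le j)\ ,\qquad p_i\in W_i\quad(i>j)\ .
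\]
On $U_j$, the products $p_i\cdot\ell$ with $i\ge2$ all have the same sign, and so do the $p_i\cdot\lb$. Hence $p_i\cdot\ell=O(1)$ and $p_i\cdot\lb=O(z)$, and the transverse part of $p_i$ is $O(z^{1/2})$. Put
\[
I_j\doteq\int_{U_j}|M|_*^2\,d\mu(p_2)\cdots d\mu(p_n)\ .
\]

If $C_0$ is large enough, $U_2$ contains all configurations with $p_2=p(y-z,k_2)$, $(y,k_2)\in W$ and $p_i\in W_i$. They have measure at least $c/z$. On them $|B(z)\eps_2|_{p_2}=|\eps_2|_{p(y/z-1,k_2)}$ is bounded, so \eqref{eq:Laurent} gives $|M|_*\ge cz^J$. Thus
\begin{equation}\label{eq:start}
I_2\ge cz^{2J-1}\ .
\end{equation}
We now share the large momentum of leg 2 with the other legs, one at a time, and claim that
\begin{equation}\label{eq:step}
I_j\ge cz^{(d-2)/2}I_{j-1}\ ,\qquad3\le j\le n\ .
\end{equation}

Fix $r=p_2+p_j$ and all the other momenta. The pair $(p_2,p_j)$ then ranges over a sphere $S^{d-2}$ in the rest frame of $r$, and $d\mu(p_2)d\mu(p_j)$ disintegrates into rotation invariant measures on these spheres. Consider a sphere which meets $U_{j-1}$. At a common point, $p_2\cdot p_j\ge cz-O(z^{1/2})$, so $r^2\ge cz$. In the rest frame, the radius $R$ of the sphere and the moduli of both energies are $\frac12\sqrt{r^2}\,(1+O(z^{-1}))$. We need three facts.

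First, the part of the sphere in $U_{j-1}$ has relative measure at most $Cz^{-(d-2)/2}$. Indeed, two of its points have directions $\mathbf n,\mathbf n'$ with $R^2|\mathbf n-\mathbf n'|^2=-(p_j-p_j')^2$, and the right hand side is bounded on $W_j$.

Second, let $\vartheta$ be the angle between the spatial parts of $-p_2$ and $\lb$ in the rest frame. The fractions of $r\cdot\lb$ carried by the two legs are $\frac12(1\mp\cos\vartheta)+O(z^{-1})$. On the belt $|\cos\vartheta|\le\frac12$ both exceed $\frac18$, so this belt lies in $U_j$.

Third, the supremum of $|M|_*^2$ on the sphere is at most $C$ times its mean over the belt. To see this, let $\Lambda\in\mathrm{Spin}(d-1)$, the stabilizer of $r$, act on the legs $2$ and $j$. This turns $M$ into a function of $\Lambda$ with values in a fixed finite dimensional Hilbert space, whose norm is $|M|_*$ at the rotated point. By Lemma \ref{lem:spin} and the Peter--Weyl theorem, its components are linear combinations of matrix coefficients of those irreducible representations whose weights have all entries at most $J$ in modulus. These coefficients span a finite dimensional space of real analytic functions, invariant under left and right translations. On this space the supremum norm is equivalent to the $L^2$ norm over any fixed set with nonempty interior. The preimages of all belts are translates of one such set.

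The three facts give \eqref{eq:step} on each sphere, and hence after integration. Together with \eqref{eq:start} we obtain
\begin{equation}\label{eq:lower}
I_n\ge cz^{\kappa+1}\ .
\end{equation}

On $U_n$ all momenta satisfy $c\le|p_i|\le Cz$. By covariance, their spin spaces have orthonormal bases whose Euclidean lengths are polynomially bounded in $z$. The measure of $U_n$ is polynomially bounded as well. So \eqref{eq:BS} gives, for some $b>0$ and all $\la>0$,
\[
\int_{U_n}|M_\la-i\la M|_*^2\le C\la^4\rho^2z^b\le C\la^3z^b\ .
\]
For $z_0\le z\le\la^{-1/b}$, with $z_0$ fixed and large, \eqref{eq:lower} therefore implies
\[
c\la^2z^{\kappa+1}\le\int|M_\la|_*^2+C\la^2\ .
\]
We integrate this against $z^{-3}dz$ and use Lemma \ref{lem:Bessel} and Proposition \ref{prop:sum}. The result is
\[
\int_{z_0}^{\la^{-1/b}}z^{\kappa-2}\,dz\le C\rho(\la)\ ,
\]
which proves the theorem.
\end{proof}

\begin{remark}
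For $\int g:\!\phi^n\!:$ one has $J=0$, and $\kappa=\frac n2(d-2)-d$ is the excess of the dimension of the interaction over $d$. For $d\ge8$, inequality \eqref{eq:count} excludes every vertex with $n\ge3$, whatever the fields are.
\end{remark}

\section{Interactions in four dimensions}\label{sec:four}
Let $d=4$. We assume that each species describes either a massive particle of spin $s$ or a massless particle with helicities $\pm s$. For $s=0$ we use the real scalar field. For $s=\frac12$ we use the Majorana field; this includes Dirac and Weyl fields. For massless particles with $s\ge1$ we use the field strength, which transforms under $(s,0)\oplus(0,s)$. For massive particles with $s\ge1$ any covariant field may be used.

\begin{theorem}\label{thm:four}
The generator of a regular family of causal unitaries is, as a sesquilinear form on $\Hc_0$, of the form \eqref{eq:main}, with compactly supported distributions as coefficients.
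\end{theorem}

Let $M\ne0$ be a vertex with $n\ge3$. Theorem \ref{thm:count} gives $n+2J<5$, and $2J$ is a nonnegative integer. Hence
\begin{equation}\label{eq:cases}
n=4,\ J=0\qquad\text{or}\qquad n=3,\ J\le\tfrac12\ .
\end{equation}
The proof proceeds in three parts, which determine the spins of the legs, the spinor structure, and the dependence on the momenta. We shall use that, if $J_{ab}=0$ and $r=p_a+p_b$ has $r^2\neq0$, then $M$ is invariant under the whole connected complex stabilizer of $r$, acting on the legs $a,b$. This follows from Lemma \ref{lem:spin}, since the pair rotations generate that group.

\medskip\noindent\emph{First part of the proof.} We bound the spins $s_i$ of the legs.

\begin{lemma}\label{lem:spins}
If $J_{23}=0$, then $s_1+s_2\le J$ and $s_1+s_3\le J$.
\end{lemma}
\begin{proof}
By symmetry it suffices to prove the first inequality. For nonparallel $p_a,p_b\in H^-$, the rotations fixing both momenta form a circle group. Its generator has simple eigenvalues on the spin space of each of the two legs. They are $-s,\dots,s$ in the massive case and $\pm s$ in the massless case. By Lemma \ref{lem:spin}, $M$ vanishes on eigenvectors with eigenvalues $h_a,h_b$ unless $|h_a+h_b|\le J_{ab}$.

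\emph{(i) Leg 1 or leg 2 is massive.} Fix momenta in $H^-$, and polarizations for the legs $i\ge4$, such that $M\ne0$, $p_2$ is not parallel to $p_3$, and $p_1$ is not parallel to $r=p_2+p_3$. Choose an eigenvector $\eps_3$ for the axis of the pair $(2,3)$ on which $M$ does not vanish. Since $h_2+h_3=0$ and the eigenvalues are simple, the remaining bilinear form in $\eps_1,\eps_2$ is a product $\omega_1\otimes\omega_2\neq0$. If we rotate the legs $2,3$ by $\Lambda$ in the real stabilizer of $r$, it becomes $\omega_1\otimes\Lambda\omega_2$, with the same $\omega_1$.

Decompose both factors with respect to the axis of the rotated pair $(1,2)$. For a nonzero form on a spin $s$ representation of $SU(2)$, the components with eigenvalue $s$ and $-s$ are both nonzero for all but finitely many axes. Suppose that leg 1 is massive. In its rest frame the axis is the direction of $\Lambda p_2$, whose spatial part ranges over a nondegenerate ellipsoid. So for generic $\Lambda$ both eigenvalues $\pm s_1$ occur in $\omega_1$. If leg 2 is massive, the same argument applies to $\omega_2$ and the direction of $\Lambda^{-1}p_1$. For a massless leg every eigenvalue has modulus $s$. Thus the product has a nonzero component with $|h_1+h_2|=s_1+s_2$, and $s_1+s_2\le J$.

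\emph{(ii) Legs 1 and 2 are massless and leg 3 is massive.} Case (i), with 2 and 3 exchanged, gives $s_1+s_3\le J$. The condition $h_2+h_3=0$ gives $s_2\le s_3$.

\emph{(iii) All three legs are massless.} Write $p_i=\pi_i\tilde\pi_i^T$ with two-component spinors. For $s>0$, a polarization is a pair of homogeneous polynomials of degree $2s$, and $M$ depends on it only through their values at $\pi$ and $\tilde\pi$. So $M$ decomposes into helicity amplitudes. They are holomorphic for nonzero spinors, hence entire in the spinors by Hartogs' theorem, and they obey Lemma \ref{lem:spin}. Let $A\ne0$ be one of them. It is multiplied by $t^{2h_i}$, with $h_i=\pm s_i$, under $(\pi_i,\tilde\pi_i)\mapsto(t\pi_i,t^{-1}\tilde\pi_i)$. Exchanging the roles of $\pi$ and $\tilde\pi$ if necessary, we assume $h_2=s_2$.

Let $Z=(\pi_2,\pi_3)$ and $\tilde Z=(\tilde\pi_2,\tilde\pi_3)$, so that $r=Z\tilde Z^T$. Let $T\in GL(2,\CC)$ act by $(Z,\tilde Z)\mapsto(ZT,\tilde Z(T^{-1})^T)$. For invertible $r$, the action of $SL(2,\CC)$ is that of the stabilizer of $r$, which leaves $A$ invariant. Hence $A$ is multiplied by $(\det T)^{2s_2}$ in general. By homogeneity, $A$ vanishes to order at least $2s_2$ where $\pi_2=0$. Every point with $\det Z=0$ can be moved there by some $T$. Therefore
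\begin{equation}\label{eq:divide}
A=(\det Z)^{2s_2}A'\ ,
\end{equation}
where $A'$ is entire in the spinors and has helicity zero in the legs $2,3$.

Along a generic rotation of the pair $(1,2)$ we have $\det Z=\alpha z^{1/2}+\alpha'z^{-1/2}$, with $z=e^\tau$ and $\alpha\alpha'\ne0$. Since $A'$ is holomorphic in $z^{1/2}\ne0$, it is a Laurent polynomial with exponents $|j|\le J-s_2$. By continuity this remains true for the rotation which fixes both $p_1$ and $p_2$. That rotation multiplies $A'$ by $z^{\pm s_1}$, so $s_1\le J-s_2$.
\end{proof}

If $n=4$, the lemma shows that all legs are scalar. If $n=3$, the number of Fermi legs is even, because $V$ is even. We number the legs such that leg 1 is a Bose leg and the legs $2,3$ have the same statistics. Then $J_{23}$ is an integer, so $J_{23}=0$ by \eqref{eq:cases}. The lemma gives $s_1=0$ and $s_2=s_3\in\{0,\frac12\}$.

\medskip\noindent\emph{Second part of the proof.} Let $s_2=s_3=\frac12$. For a Majorana leg, $\ph((i\slashed\partial-m)f)=0$, and $M$ depends on $\eps$ only through $w=(\slashed p+m)\eps\in\ker(\slashed p-m)$. Let $\mathsf c$ be the invariant bilinear form on spinors with $\mathsf c(\gamma^\mu\cdot,\cdot)=-\mathsf c(\cdot,\gamma^\mu\cdot)$, and let $\Pi_\pm=\frac12(1\pm\gamma_5)$. The Yukawa terms in \eqref{eq:main} have vertices proportional to $\hat g^\pm(-p_1-p_2-p_3)\,b_\pm$, where
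\[
b_\pm\doteq\mathsf c(w_2,\Pi_\pm w_3)=\mathsf c\bigl(\eps_2,(m_2-\slashed p_2)\Pi_\pm(\slashed p_3+m_3)\eps_3\bigr)\ .
\]
On spinors, $B(z)=z^{1/2}\Pi_\ell+z^{-1/2}\Pi_{\lb}$, where $\Pi_\ell,\Pi_{\lb}$ are the complementary projections onto $\ker\slashed\ell$ and $\ker\slashed{\lb}$. We note that
\begin{equation}\label{eq:good}
\Pi_\ell:\ker(\slashed p-m)\to\ker\slashed\ell\quad\text{is bijective if }p\cdot\lb\ne0\ .
\end{equation}
Indeed, the dimensions agree, and a vector $w$ in the kernel satisfies $2(p\cdot\lb)w=(\slashed p\slashed{\lb}+\slashed{\lb}\slashed p)w=0$.

\begin{lemma}\label{lem:Yukawa}
$M=A_+b_++A_-b_-$, where the $A_\pm(p_1,p_2,p_3)$ are holomorphic and invariant under all pair rotations.
\end{lemma}
\begin{proof}
Expand the matrix in $b_\pm$ in the usual basis of the Clifford algebra. Its bivector part is
\[
\Sigma_\pm=-\tfrac12\Pi_\mp[\slashed p_2,\slashed p_3]\ .
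\]
This is the selfdual or antiselfdual part of $p_2\wedge p_3$. It vanishes only if $p_2,p_3$ are parallel or span a totally null plane. For nonparallel $p_2,p_3\in H^-$, the $b_\pm$ are therefore a basis of the two dimensional space of forms with $h_2+h_3=0$. So $M=A_+b_++A_-b_-$ there.

The products $A_\pm\Sigma_\pm$ are components of $M$, so $A_\pm$ continues holomorphically to the set $\Sigma_\pm\ne0$. If $m_2$ or $m_3$ is positive, the complement of this set has codimension at least two, and $A_\pm$ extends across it. If $m_2=m_3=0$, then $A_\pm$ is a multiple of the function $A'$ in \eqref{eq:divide}, whose construction did not use the mass of leg 1. Thus $A_\pm$ is holomorphic in all cases.

Rotations of the pair $(2,3)$ preserve $M$ and $b_\pm$, hence $A_\pm$. Write a rotation of the pair $(1,2)$ as $B(z)$ in a complex frame. As $z\to\infty$,
\[
z^{-1/2}b_\pm\longrightarrow\mathsf c(\Pi_\ell w_2,\Pi_\pm\Pi_{\lb}w_3)\ .
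\]
For generic data these two forms are linearly independent, by \eqref{eq:good} and because $\mathsf c$ pairs $\ker\slashed\ell$ with $\ker\slashed{\lb}$ nondegenerately in each chirality. Since $M=O(|z|^{1/2})$, the $A_\pm$ are bounded as $z\to\infty$. In the same way they are bounded as $z\to0$, so they are constant. Nongeneric data follow by continuity, and the pair $(1,3)$ is treated likewise.
\end{proof}

\noindent\emph{Third part of the proof.} Let $A$ be one of the $A_\pm$, or let $A=M$ if all legs are scalar. In the latter case $J$ is an integer, so $J=0$. In both cases $A$ is holomorphic and invariant under all pair rotations.

\begin{lemma}
$A$ is the Fourier transform of a compactly supported distribution, evaluated at $q=p_1+\dots+p_n$.
\end{lemma}
\begin{proof}
At a generic point write $dA=\sum_ix_i\cdot dp_i$, with $x_i\in\CC^4$ determined modulo $p_i$. Rotations of the pair $(a,b)$ span all variations $\delta p_a=-\delta p_b$ orthogonal to $p_a$ and $p_b$. Hence $x_a-x_b\in\CC p_a+\CC p_b$, that is, the lines $x_i+\CC p_i$ meet pairwise. Any three of the $p_i$ are linearly independent, so the lines have a common point $x$, and $dA=x\cdot dq$. By continuity, $dA$ vanishes on $\ker dq$ wherever $q$ is a submersion.

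Fix $q\ne0$ and consider the configurations with this total momentum for which $r=p_2+p_3$ satisfies $r^2\notin\{0,(m_2\pm m_3)^2\}$. The momenta other than $p_2,p_3$ range over the complement of a proper analytic subset in a product of mass shells, which is connected. For given $r$,
\begin{equation}\label{eq:split}
p_2=\alpha r+\varrho v\ ,\qquad\alpha=\frac{r^2+m_2^2-m_3^2}{2r^2}\ ,\qquad\varrho^2=\alpha^2r^2-m_2^2\ne0\ ,
\end{equation}
where $v$ ranges over the connected quadric $v\cdot r=0$, $v^2=-1$. So these configurations form a connected manifold, and $q$ is a submersion along it. Therefore $A$ is constant on it. This defines a holomorphic function $a(q)$ for $q\neq0$, which is entire by Hartogs' theorem. By density, $A=a(q)$ everywhere.

To estimate $a$ for large $|q|$, fix a real $p_4$ if $n=4$. Choose $p_1$ among the real momenta
\[
\pm\bigl((t^2+m_1^2)^{1/2},\pm t\mathbf e_j\bigr)\ ,\qquad t=C_1|q|\ ,\quad j=1,2,3\ .
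\]
One of them satisfies $|q\cdot p_1|\ge ct|q|$. For large $C_1$ it gives $|r^2|\ge|q|^2$, and for real $q$ its overall sign can be chosen such that $r^2>0$. Now $r/|q|$ stays in a compact subset of $\{r^2\neq0\}$. So $v$ in \eqref{eq:split} can be chosen bounded, and real if $q$ is real. We have found a configuration with $|p_i|\le C|q|$ which is real for real $q$. In the Yukawa case $\Sigma_\pm^2=\varrho^2r^2\Pi_\mp$, so the norm of $\Sigma_\pm$ is bounded below.

By \eqref{eq:PW}, $a$ is thus of exponential type and polynomially bounded on $\RR^4$. The Paley--Wiener--Schwartz theorem gives the claim.
\end{proof}
All vertices of $V$ with $n\ge3$ are therefore those of a form as in \eqref{eq:main}. This completes the proof of Theorem \ref{thm:four}.\qed

\begin{remark}
By Lemma \ref{lem:factor}, the theorem applies to every solution of Bogoliubov's conditions. It excludes Fermi's interaction, $\phi^n$ for $n\ge5$, and the Pauli and Euler--Heisenberg couplings. For these, no choice of counterterms makes the perturbation series asymptotic, in the sense of Definition \ref{def:gen}, to a causal unitary S-matrix, even at second order. The same holds for the coupling $\int g\,W_\mu\overline\psi\gamma^\mu\psi$ of a Proca field with compactly supported $g\neq0$.
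\end{remark}

\section{The algebra of Fermi fields}\label{sec:Fermi}
Let $\fA$ be the graded *-algebra of \cite{BDFR22} for the free Dirac Lagrangian $L$, with Dirac operator $\slashed D$. For each finite dimensional Grassmann algebra $G$, it provides S-matrices $S_G(F)\in G\otimes\fA$. They satisfy Causal factorization and Dynamics, they are natural under homomorphisms of $G$, and $S_G(c)=e^{ic}$ for constant functionals. We only use functionals without derivatives.

For an odd generator $\eta$ and the doubled Dirac field $\fD$, one has
\[
S_G(\fD(\eta f))=1+i\eta\,\ph(f)\ ,\qquad\delta_{\eta h}L=\fD(\eta\slashed Dh)\ .
\]
Here $\ph(f)=\Psi(f)+\Psi(f)^*$, and $\Psi$ is a free Dirac field with canonical anticommutation relations \cite[Sects.~5 and 6]{BDFR22}. The derivation given there for $d=4$ does not depend on the dimension. We regard the spinor space as a real vector space, let $E$ be its complexification, and extend $\ph$ and the operators $i\gamma^\mu$ complex linearly. This is a Fermi species in the sense of Section \ref{sec:causal}.

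Let $\omega$ be an even state on $\fA$, with GNS vector $\Omega$. In its GNS representation the $\ph(f)$ are bounded, and $S(F)$ is unitary for even selfadjoint $F$ without Grassmann parameters. Suppose that the time translations are implemented by a strongly continuous unitary group fixing $\Omega$. We call $\omega$ a \emph{ground state} if the generator of this group is positive. We call it a \emph{KMS state} if $\Omega$ satisfies the KMS condition, for some $\beta>0$, on the von Neumann algebra generated by these bounded operators.

\begin{definition}\label{def:diff}
Let $F$ be even and selfadjoint. The state $\omega$ is twice differentiable along $F$ if
\begin{enumerate}
\item $\la\mapsto S(\la F)\xi$ is twice differentiable at $0$ for every $\xi\in\Hc_0$, and
\item $F'\mapsto(\mathrm{id}\otimes\omega)(S_G(F'))$ is differentiable at $0$ on every finite dimensional real space spanned by $F$ and by even functionals with nilpotent coefficients in $G$.
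\end{enumerate}
\end{definition}
Nothing is assumed about the values of these derivatives.

\begin{theorem}\label{thm:Fermi}
Let $d\ge3$ and $F=\int g\,P(\psi,\overline\psi)$, where $g\ne0$ is a real test function and $P$ is an even selfadjoint polynomial of degree $n\ge4$, with constant coefficients and without derivatives. Then no ground state and no KMS state on $\fA$ is twice differentiable along $F$.

If $(d,n)\ne(3,4)$, this remains true when condition (1) is weakened to a first order expansion with error $O(\la^2|\log|\la||^k)$, for any fixed $k$.
\end{theorem}
\begin{proof}
Suppose that $\omega$ is such a state. We may assume that $\supp g$ lies in the interior of $K$. By Causal factorization, S-matrices commute with the fields at spacelike distance. So $S_\la=S(\la F)$ is causal by Lemma \ref{lem:factor}, and it has a generator $V$. We compute the vertex of $V$ with $n$ legs.

\emph{The vertex.} Let $u=(i\slashed\partial+m)\Delta f$. Choose an outgoing $f^\out$ and an incoming $f^\inn$ which differ from $f$ by $\slashed D$ applied to test functions. Then $f^\out-f^\inn=\slashed Dh$, where $h$ has compact support and equals $u$ near $\supp g$. Let $F'$ be any even $G$-valued functional supported in $\supp g$. Since $\eta^2=0$, Dynamics gives
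\[
S_G(F'+\fD(\eta f^\out))=S_G(F'^{-\eta u}+\fD(\eta f^\inn))\ .
\]
Factorizing both sides, we obtain
\[
S_G(F'^{-\eta u})=S_G(F')+i[\eta\ph(f),S_G(F')]\ .
\]
We iterate this with $n$ independent generators. Up to a fixed nonzero factor, $\Gamma_\la(f_1,\dots,f_n)$ is then the coefficient of $\eta_1\cdots\eta_n$ in the expectation value of $S_G(\la F^{-\sum\eta_iu_i})$.

Expand $F^{-\sum\eta_iu_i}=\sum_I\eta_IF_I$, where $I\subset\{1,\dots,n\}$ and $\eta_I=\prod_{i\in I}\eta_i$. By condition (2), the derivative at $\la=0$ is the sum of the derivatives along the functionals $\eta_IF_I$. If $j\notin I$, naturality under $\eta_j\mapsto0$ shows that $S_G(\la\eta_IF_I)$ does not contain $\eta_j$. So only $I=\{1,\dots,n\}$ contributes. For this $I$, the functional $F_I$ is constant and equal to $\pm\int g\,P_n(u_1,\dots,u_n)$, where $P_n\ne0$ is the alternating $n$-linear form on $E$ given by the top degree part of $P$. Consequently
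\[
M=\mathrm{const}\cdot\hat g(-q)\,P_n(w_1,\dots,w_n)\ ,\qquad q=\sum_ip_i\ ,\quad w_i=(\slashed p_i+m)\eps_i\ ,
\]
with a nonzero constant.

\emph{Its spin.} Since $E=\ker\slashed\ell\oplus\ker\slashed{\lb}$, the form $P_n$ is nonzero on some $n$-tuple of vectors taken from these two subspaces. Two of the vectors lie in the same subspace. Exchanging $\ell$ and $\lb$ and renumbering if necessary, we may assume that the first two lie in $\ker\slashed\ell$. The coefficient $c_1$ in \eqref{eq:Laurent} is
\[
\mathrm{const}\cdot\hat g(-y\ell-k_1-k_2-p_3-\dots-p_n)\;P_n(\Pi_\ell w_1,\Pi_\ell w_2,w_3,\dots,w_n)\ ,
\]
where $w_1,w_2$ are formed with the momenta $p(1,k_1)$ and $p(-1,k_2)$. The first factor is not identically zero, because its argument covers an open set. Neither is the second: \eqref{eq:good} holds in every dimension, and the ranges of the matrices $\slashed p+m$ span $E$. Both factors are holomorphic on a connected manifold, so $c_1\not\equiv0$. Hence $J\ge1$, and
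\[
\kappa\ge\tfrac12(n-2)(d-2)\ge1\ .
\]
The second inequality is strict unless $(d,n)=(3,4)$.

\emph{Conclusion.} In a ground state, $\Omega$ is annihilated by the negative frequency parts of $\ph$, so it induces the Fock vacuum. Theorem \ref{thm:count} then gives a contradiction.

For Fermi fields, the proof of that theorem uses the vacuum only in Lemma \ref{lem:Bessel}. It remains to check this lemma in a KMS state. For $f_i$ as in its proof, let $\hat f_i'=(1+e^{-\beta|p^0|})\hat f_i$. The KMS condition reads $\omega(Y\ph(f_i))=\omega(\ph(f_i'-f_i)Y)$. The negative frequency fields anticommute with each other. Applying the KMS condition to one commutator after another, we therefore obtain \eqref{eq:proj} with $f_2',\dots,f_n'$ on the right hand side. The restriction of $\omega$ to the free field is the quasifree thermal state. So the norm of the left vector, also for sums of products, is at most $2^{(n-1)/2}$ times its previous bound. Hence Lemma \ref{lem:Bessel} holds with a larger constant.
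\end{proof}

\section{Conclusions and Outlook}
Formal power series and abstractly generated algebras accommodate nonrenormalizable interactions. We have seen that, in four dimensions, causal unitaries with a second order Taylor expansion do not. For the program of \cite{BF20,BDFR22} this means that the perturbation theory of self-interacting Fermi fields in $d\ge3$ cannot be the asymptotic expansion of a vacuum or thermal representation of $\fA$. The lower bounds in Theorem \ref{thm:count} are in line with the old expectation that nonrenormalizable theories depend nonanalytically on the coupling \cite{Lee62,Sym75}. For Fermi's theory in four dimensions with a local coupling, they show that logarithms do not suffice.

Our results are necessary conditions. We have not constructed causal unitaries for the couplings in \eqref{eq:main}, and we do not exclude representations with a more singular dependence on the interaction. The minimal coupling of massless gauge fields is outside our hypotheses, since its density is not a local operator on the physical Hilbert space. Theorem \ref{thm:four} shows, however, that no localized generator can replace it. A nonperturbative version of the approach for gauge theories must therefore give up either compact localization relative to the free fields or regularity at zero coupling.

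\end{document}
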